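\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\sB}{\mathscr B}
\newcommand{\sBc}{\mathscr B^{\complement}}
\newcommand{\rP}{\mathsf P}
\newcommand{\rd}{\mathrm d}
\newcommand{\rw}{\mathsf w}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}
\newcommand{\Ei}{\mathsf E^\infty}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfU}{\mathsf U}
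\newcommand{\gE}{\mathfrak E}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gN}{\mathfrak N}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Converging expansions via an energy balance]
{Converging expansions on perturbed conical domains via an energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the Poisson equation in a domain of
$\R^n$ whose conical point is perturbed self-similarly at scale $\eps$.
Costabel, Dalla Riva, Dauge, and Musolino proved that for small $\eps$ the
solution is the sum of a normally convergent series of real powers of $\eps$.
We give a short, self-contained proof under the same hypotheses. The
coefficients obey a recursion made of shifts and of two scattering operators.
A one-dimensional inequality shows that these operators are contractions, and
a telescoping sum then bounds all coefficients in terms of the first. No
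operator series has to be estimated or inverted. The global, inner, and outer
expansions are obtained together, on an explicit interval of values of $\eps$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Aim}
Let $\Omega\subset\R^n$ be a bounded domain that agrees with a cone $\Gamma$
for $|x|<r_0$, and let $\rP$ be a pattern that agrees with $\Gamma$ for
$|X|>R_0$. For $\eps<\eps_0:=r_0/R_0$, replacing the tip of $\Omega$ with the
tip of $\eps\rP$ produces a domain $\Omega_\eps$. We study the solution of
\begin{equation}\label{E:bvp}
 u_\eps\in H^1_0(\Omega_\eps),\qquad
 \Delta u_\eps(x)=f(x)+\eps^{-2}F(x/\eps)\quad\text{in }\Omega_\eps,
\end{equation}
where $f\in L^2(\Omega)$ vanishes for $|x|<r_0/2$ and $F\in L^2(\rP)$ vanishes
for $|X|>2R_0$.

The main theorem of Costabel, Dalla Riva, Dauge, and Musolino
\cite[Theorem 6.1]{CDDM} states that, with fixed cutoffs $\varphi$ and $\Phi$,
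\begin{equation}\label{E:global}
 u_\eps(x)=\Phi\Big(\frac x\eps\Big)\sum_{\sfe\in\Ei}\eps^\sfe\,\sfu_\sfe(x)
 +\varphi(x)\sum_{\sfe\in\Ei}\eps^\sfe\,\sfU_\sfe\Big(\frac x\eps\Big),
\end{equation}
and that both series converge normally for $\eps$ below some threshold
$\eps_\star\le\eps_0/4$. Here $\Ei$ is the additive monoid generated by the
absolute values of the singular exponents of $\Gamma$. No boundary regularity
is required.

Our aim is a simpler proof of this theorem and of the inner and outer
expansions that accompany it \cite[Theorems 6.10 and 6.14]{CDDM}. The proof
also gives more: in the norms used in \cite{CDDM},
\[
 \|\sfu_\sfe\|+\|\sfU_\sfe\|\le C\,(4/\eps_0)^\sfe
 \big(\|f\|_{L^2}+\|F\|_{L^2}\big),
\]
and one can always take $\eps_\star=\eps_0/4$.

\subsection{State of the art}
As asymptotic series, expansions like \eqref{E:global} are classical. They
rest on the corner theory of Kondrat'ev \cite{Ko} and are produced by matching
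(Il'in \cite{Il}) or by the compound method of Maz'ya, Nazarov, and
Plamenevskij \cite{MNP}, where crossed cutoffs already appear. Dauge, Tordeux,
and Vial \cite{DTV} compare the two methods at a plane corner. Convergence is
the concern of the Functional Analytic Approach of Lanza de Cristoforis
\cite{La}, which was carried over to plane sectors in \cite{CDDM17}.

For general cones, the only convergence proof known to us is that of
\cite{CDDM}. It turns \eqref{E:bvp} into a $2\times2$ operator system, expands
the off-diagonal blocks, estimates each term, and sums with Weyl's law. The
system is then inverted by a Neumann series in an algebra of generalized power
series, which is the step that makes $\eps_\star$ small. The inner and outer
expansions require two further operator series. At the very end
\cite[Section 6.5]{CDDM}, comparison of the three expansions gives a recursion
for the coefficients, whose matrices the authors liken to scattering matrices.

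We take that recursion as our starting point. We also keep from \cite{CDDM}
the function spaces, separation of variables, the canonical harmonic functions
$K_j^\pm$, and the comparison of eigenvalues with those of the sphere. Two
ideas come from other fields. That suitably normalized scattering operators
are contractions is a basic principle of domain decomposition, see Despr\'es
\cite{De} and Collino, Ghanemi, and Joly \cite{CGJ}; a formula similar to
\eqref{E:S} below is in Claeys \cite[Lemma 5.2]{Cl}. That delay lines with
unitary feedback conserve energy, whatever the delays, is well known in signal
processing, see Schlecht and Habets \cite{SH}. Our contribution is to show
that these two principles settle the convergence of \eqref{E:global}. No
result of the works just cited is used in the proofs.

\subsection{Storyline of the paper}
Let $T$ send a function of finite energy on $\Omega$, or on $\rP$, to the
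weighted Fourier coefficients of its restriction to a section of the cone.
With the right weights, $\|T\|\le1$. The operator that maps an incoming
harmonic field to the field sent back by the domain turns out to be
\begin{equation}\label{E:S}
 S=2\,TT^*-\Id,\qquad\text{so that}\qquad\|S\|\le1 .
\end{equation}

Now think of the exponent $\sfe$ as a time. When a harmonic mode of degree
$\lambda$ passes from one scale to the other, it is multiplied by
$\eps^{|\lambda|}$, that is, delayed by $|\lambda|$. Neither delays nor
scattering create energy, so the energy arriving at time $\sfe$ is at most the
energy emitted at time $0$. The coefficients are therefore bounded, and
convergence reduces to that of the scalar series $\sum_{\sfe}\eps^\sfe$.

\subsection{Plan of the paper}
Section \ref{s:prelim} fixes the setting. Section \ref{s:scat} proves
\eqref{E:S}, and Section \ref{s:balance} defines and bounds the coefficients.
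In Section \ref{s:exp} we sum the series and identify the result with
$u_\eps$.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometric setting}
Let $n\ge2$. We write $\sB(\rho)=\{|x|<\rho\}$ and $\sBc(\rho)=\{|x|>\rho\}$,
and use polar coordinates $x=r\vartheta$.

\begin{assumption}
The set $\Gamma$ is a nonempty open cone with vertex $0$, and the first
Dirichlet eigenvalue $\mu_1$ of the Laplace--Beltrami operator on
$\hat\Gamma=\Gamma\cap\bS^{n-1}$ is positive. The set $\Omega$ is open and
bounded and agrees with $\Gamma$ in $\sB(r_0)$. The set $\rP$ is open and
agrees with $\Gamma$ in $\sBc(R_0)$.
\end{assumption}

The condition $\mu_1>0$ is the standing hypothesis of \cite{CDDM}, where it is
also expressed in terms of capacity. It implies $0\notin\Gamma$. For
$0<\eps<\eps_0$ we set
\[
 \Omega_\eps=\big(\Omega\cap\sBc(\eps R_0)\big)\cup\big(\eps\rP\cap\sB(r_0)\big).
\]
The substitution $x'=2x/r_0$, $X'=X/(2R_0)$, $\eps'=4\eps/\eps_0$ preserves the
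form of \eqref{E:bvp}, replaces norms by equivalent ones, and multiplies the
coefficient of order $\sfe$ by $(\eps_0/4)^\sfe$. So we may assume from now on
that
\[
 r_0=2,\qquad R_0=\tfrac12,\qquad\text{and thus}\qquad\eps_0/4=1 .
\]
The cutoffs are then arbitrary smooth functions with $\varphi=1$ on $\sB(1)$,
$\varphi=0$ on $\sBc(2)$, $\Phi=1$ on $\sBc(1)$, and $\Phi=0$ on
$\sB(\frac12)$.

\begin{notation}
To treat both scales at once, we put
\begin{align*}
 D^+&=\Omega, & \Gamma^+&=\Gamma\cap\sB(1), & I^+&=(-\infty,0),
 & \chi^+&=\varphi, & f^+&=f,\\
 D^-&=\rP, & \Gamma^-&=\Gamma\cap\sBc(1), & I^-&=(0,\infty),
 & \chi^-&=\Phi, & f^-&=F.
\end{align*}
Thus $\Gamma^\pm$ is the conical end of $D^\pm$, and on it $\chi^\pm=1$ and
$\log r\in I^\pm$. Functions are real valued and extended by zero. Constants
$C$ depend only on $\Omega,\Gamma,\rP,\varphi,\Phi$.
\end{notation}

\subsection{Functional setting}
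For an open set $O$, let $V(O)$ be the closure of $C_0^\infty(O)$ in the norm
\[
 \|v\|_{\rw,O}^2=\int_O\big(|\nabla v|^2+(1+r)^{-2}v^2\big)\,\rd x .
\]
If $O$ is bounded, this is $H^1_0(O)$. We write $V^\pm=V(D^\pm)$ and record
two standard facts.

\begin{lemma}\label{L:std}
(i) The seminorm $\|\nabla v\|_{L^2}$ is an equivalent norm on $V^\pm$.

(ii) Let $\chi$ be smooth and constant outside a ball, and let $O,O'$ be open
sets with $O\cap\{\chi\ne0\}\subset O'$. Then $v\mapsto\chi v$ is bounded from
$V(O)$ to $V(O')$.
\end{lemma}

\begin{proof}
(i) For $V^+$ this is the Friedrichs inequality. For $v\in C_0^\infty(\rP)$,
the definition of $\mu_1$, used on each sphere, gives
$\mu_1\int_{r>1/2}r^{-2}v^2\le\int|\nabla v|^2$. The Friedrichs inequality for
$(1-\Phi)v$ then controls $\int_{r<1/2}v^2$.

(ii) The norm estimate is clear. For $v\in C_0^\infty(O)$, the Lipschitz
functions $\operatorname{sgn}(\chi v)(|\chi v|-\eta)_+$ have compact support
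in $O'$ and tend to $\chi v$ in $H^1$ as $\eta\downarrow0$.
\end{proof}

\emph{We give $V^\pm$ the scalar product $\int\nabla u\cdot\nabla v$.}
Adjoints refer to this product.

\subsection{The limit problems}
The spaces of data and of solutions are
\[
 \gF^\pm=\{g\in L^2(D^\pm):\ g=0\text{ in }\Gamma^\pm\},\qquad
 \gE^\pm=\{v\in V^\pm:\ \Delta v\in\gF^\pm\},
\]
with the $L^2$ norm and the graph norm, respectively. In \cite{CDDM} they
carry the subscripts $\Omega$ and $\rP$. We fix $f^\pm\in\gF^\pm$ and set
$N=\|f\|_{L^2}+\|F\|_{L^2}$. Since $f^\pm$ vanishes outside a fixed ball, the
Riesz theorem gives unique functions $v_0^\pm$ with
\begin{equation}\label{E:limit}
 v_0^\pm\in V^\pm,\qquad\Delta v_0^\pm=f^\pm\ \text{ in }D^\pm,
\end{equation}
and $\|v_0^\pm\|_{\gE^\pm}\le CN$. In the same way, \eqref{E:bvp} has exactly
one solution.

\section{The scattering operators}\label{s:scat}

Let $(\psi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\hat\Gamma)$ made of
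Dirichlet eigenfunctions, with eigenvalues $0<\mu_1\le\mu_2\le\dots$. Set
\[
 \kappa=\frac n2-1,\qquad\nu_j=\sqrt{\kappa^2+\mu_j},\qquad
 \lambda_j^\pm=-\kappa\pm\nu_j,\qquad
 h_j^\pm=\nu_j^{-1/2}\,r^{\lambda_j^\pm}\psi_j(\vartheta).
\]
The $h_j^\pm$ are harmonic in $\Gamma$, and
$0<\lambda_j^+\le\nu_j\le-\lambda_j^-$. We denote the norm of $\ell^2$ by
$\|\cdot\|$ and its canonical basis by $(\delta_j)$.

\subsection{A trace inequality with constant one}
For a function $v$, put $\tilde v(t,\vartheta)=e^{\kappa t}v(e^t\vartheta)$ and
$\tilde v_j(t)=\int_{\hat\Gamma}\tilde v(t,\cdot)\,\psi_j\,\rd\sigma$. Then
\begin{equation}\label{E:cyl}
 |\nabla v|^2\,\rd x=
 \big((\partial_t\tilde v-\kappa\tilde v)^2+|\nabla_\vartheta\tilde v|^2\big)
 \,\rd t\,\rd\sigma,\qquad
 r^{-2}v^2\,\rd x=\tilde v^2\,\rd t\,\rd\sigma .
\end{equation}

\begin{lemma}\label{L:trace}
If $v\in V^\pm$, then $\tilde v_j\in H^1(I^\pm)$ for all $j$, and the sequence
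$T^\pm v:=\big(\sqrt{\nu_j}\,\tilde v_j(0)\big)_{j\ge1}$ satisfies
$\|T^\pm v\|\le\|\nabla v\|_{L^2}$.
\end{lemma}

\begin{proof}
Let first $v\in C_0^\infty(D^\pm)$, and integrate the first identity in
\eqref{E:cyl} over all of $\R\times\bS^{n-1}$. The cross term
$-\partial_t(\kappa\tilde v^2)$ contributes nothing, because
$\kappa\tilde v^2\to0$ at both ends. The other terms are nonnegative. Keeping
only $t\in I^\pm$, where $\tilde v(t,\cdot)\in C_0^\infty(\hat\Gamma)$, we get
from Parseval's identity
\[
 \sum_j\int_{I^\pm}\big((\tilde v_j')^2+\nu_j^2\tilde v_j^2\big)\,\rd t
 \le\|\nabla v\|_{L^2}^2 .
\]
By density this holds for all $v\in V^\pm$. The $j$th term is at least
$\nu_j\int_{I^\pm}|2\tilde v_j\tilde v_j'|\ge\nu_j\tilde v_j(0)^2$.
\end{proof}

\subsection{Expansion of harmonic functions}
Let $g_j$ be equal to $h_j^+$ on $\Gamma^+$ and to $h_j^-$ on $\Gamma^-$, that
is, $g_j=\nu_j^{-1/2}r^{-\kappa}e^{-\nu_j|\log r|}\psi_j$. By \eqref{E:cyl},
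any product $r^{-\kappa}\xi(\log r)\psi_j$ with $\xi\in H^1(\R)$ lies in
$V(\Gamma)$: approximate $\xi$ and $\psi_j$ separately by test functions. In
particular $g_j\in V(\Gamma)$. For $R>0$, direct integration gives
\begin{equation}\label{E:hnorm}
 \int_{R\Gamma^\pm}\big(|\nabla h_j^\pm|^2+r^{-2}|h_j^\pm|^2\big)\,\rd x
 =\frac{(\lambda_j^\pm)^2+\mu_j+1}{2\nu_j^2}\,R^{\pm2\nu_j}
 \le C R^{\pm2\nu_j}.
\end{equation}
Functions with different indices $j$ are orthogonal for this quadratic form.
Taking $R=1$, we see that
\[
 G:\ell^2\to V(\Gamma),\qquad Ga=\sum_ja_jg_j,
\]
is a bounded operator.

\begin{lemma}\label{L:harm}
If $v\in\gE^\pm$, then $v=GT^\pm v=\sum_j(T^\pm v)_j\,h_j^\pm$ in $\Gamma^\pm$.
\end{lemma}

\begin{proof}
The function $v$ is harmonic in $\Gamma^\pm$. Testing against
$r^{-\kappa}\xi(\log r)\psi_j\in V(\Gamma^\pm)$ with
$\xi\in C_0^\infty(I^\pm)$ gives $\tilde v_j''=\nu_j^2\tilde v_j$ in $I^\pm$.
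As $\tilde v_j\in H^1(I^\pm)$, we have
$\tilde v_j(t)=\tilde v_j(0)e^{-\nu_j|t|}$. So $v$ and $GT^\pm v$ have the same
Fourier coefficients on almost every section of $\Gamma^\pm$.
\end{proof}

\subsection{Canonical harmonic functions}
The response of $D^\pm$ to an incoming field $\sum_jb_jh_j^\mp$ has a closed
form. Using Lemma \ref{L:std}(ii), define bounded operators
\[
 Z^\pm:\ell^2\to V^\pm,\qquad Z^\pm b=2(T^\pm)^*b-\chi^\pm Gb .
\]
We write $[\Delta,\chi]v=2\nabla\chi\cdot\nabla v+(\Delta\chi)v$.

\begin{proposition}\label{P:scat}
(i) The operator $S^\pm:=T^\pm Z^\pm$ equals $2T^\pm(T^\pm)^*-\Id$ and has
norm at most $1$.

(ii) The following function is harmonic in $D^\pm$:
\begin{equation}\label{E:K}
 K_j^\mp:=\chi^\pm h_j^\mp+Z^\pm\delta_j=(h_j^\mp-g_j)+2(T^\pm)^*\delta_j .
\end{equation}

(iii) We have $\Delta Z^\pm b=-[\Delta,\chi^\pm]Gb$ in $D^\pm$, and $Z^\pm$ is
bounded from $\ell^2$ to $\gE^\pm$.
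\end{proposition}

\begin{proof}
(i) We have $T^\pm(\chi^\pm g_j)=\delta_j$, and $0\le T^\pm(T^\pm)^*\le\Id$ by
Lemma \ref{L:trace}.

(ii) The function $k=h_j^\mp-g_j$ vanishes outside $\Gamma^\pm$. Hence
$\chi^\pm k=k$, which is the second equality in \eqref{E:K}. In $\Gamma^\pm$,
$k=h_j^\mp-h_j^\pm$ is harmonic. On $\hat\Gamma$ it is zero, with outer normal
derivative $\pm\partial_rk=-2\sqrt{\nu_j}\,\psi_j$. For
$v\in C_0^\infty(D^\pm)$, whose support avoids the vertex and the lateral
boundary of $\Gamma^\pm$, Green's formula therefore gives
\[
 \int\nabla k\cdot\nabla v=-2(T^\pm v)_j
 =-\int\nabla\big(2(T^\pm)^*\delta_j\big)\cdot\nabla v .
\]

(iii) Since $D^\pm$ is open and $\Gamma$ is a cone,
$D^\pm\cap\operatorname{supp}\chi^\pm\subset\Gamma$. So $\chi^\pm h_j^\mp$ is
smooth in $D^\pm$, and (ii) gives
$\Delta Z^\pm\delta_j=-[\Delta,\chi^\pm]h_j^\mp=-[\Delta,\chi^\pm]g_j$. The
derivatives of $\chi^\pm$ have compact support and vanish on $\Gamma^\pm$, so
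$[\Delta,\chi^\pm]G$ is bounded from $\ell^2$ to $\gF^\pm$. We conclude by
linearity and continuity.
\end{proof}

There is only one harmonic function in $\chi^\pm h_j^\mp+V^\pm$. Hence our
$K_j^\pm$ are those of \cite{CDDM}, up to the normalization of $h_j^\pm$. By
\eqref{E:K}, they do not depend on the cutoffs.

\section{Bounds by an energy balance}\label{s:balance}

\subsection{The exponents}
Let $\Ei$ be the set of all finite sums of numbers $\lambda_j^+$ and
$|\lambda_j^-|$, with repetitions allowed and $0$ included. Its least positive
element is $\lambda_1^+$.

\begin{lemma}\label{L:sum}
For $0<\eps<1$, both $\sum_j\eps^{\lambda_j^+}$ and
$\sum_{\sfe\in\Ei}\eps^\sfe$ are finite. In particular, bounded subsets of
$\Ei$ are finite.
\end{lemma}

\begin{proof}
The eigenvalues of $\bS^{n-1}$ are $m(m+n-2)$, $m\ge0$, with multiplicity at
most the number of monomials of degree $m$ in $n$ variables. If the $j$th
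eigenvalue has degree $m_j$, the min-max principle gives
$\mu_j\ge m_j(m_j+n-2)$, that is, $\lambda_j^+\ge m_j$. Thus
$\sum_j\eps^{\lambda_j^+}\le(1-\eps)^{-n}$. Since
$|\lambda_j^-|\ge\lambda_j^+>0$, expanding an Euler product yields
\[
 \sum_{\sfe\in\Ei}\eps^\sfe\le
 \prod_{j\ge1}\big(1-\eps^{\lambda_j^+}\big)^{-1}
 \big(1-\eps^{|\lambda_j^-|}\big)^{-1}<\infty .\qedhere
\]
\end{proof}

\subsection{The coefficients}
By Lemma \ref{L:sum}, we may use induction on $\sfe\in\Ei$.

\begin{definition}\label{D:rec}
Start from the solutions $v_0^\pm$ of \eqref{E:limit} and
$a_0^\pm=T^\pm v_0^\pm$. For $\sfe\in\Ei\setminus\{0\}$, set
\begin{equation}\label{E:rec}
 b^\pm_{\sfe,j}=a^\pm_{\sfe-|\lambda_j^\pm|,\,j}\quad(j\ge1),\qquad
 v_\sfe^\pm=Z^\pm b_\sfe^\mp,\qquad
 a_\sfe^\pm=T^\pm v_\sfe^\pm=S^\pm b_\sfe^\mp,
\end{equation}
with the convention $a^\pm_\sfd=0$ for $\sfd\notin\Ei$. Finally, put
$\sfu_\sfe=v_\sfe^+$ and $\sfU_\sfe=v_\sfe^-$ for all $\sfe\in\Ei$.
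\end{definition}

Each sequence $b_\sfe^\pm$ has finitely many nonzero entries, so it belongs to
$\ell^2$. The next estimate is the heart of the proof.

\begin{proposition}\label{P:balance}
Let $\alpha_\sfe=\|a_\sfe^+\|^2+\|a_\sfe^-\|^2$ and
$\beta_\sfe=\|b_\sfe^+\|^2+\|b_\sfe^-\|^2$. Then
$\alpha_\sfe\le\beta_\sfe\le\alpha_0$ for all $\sfe>0$. Consequently,
\begin{equation}\label{E:bounded}
 \|a_\sfe^\pm\|+\|v_\sfe^\pm\|_{\gE^\pm}\le CN\qquad\text{for all }\sfe\in\Ei .
\end{equation}
\end{proposition}

\begin{proof}
Since $\|S^\pm\|\le1$, we have $\alpha_\sfe\le\beta_\sfe$. In \eqref{E:rec},
each entry $a^\pm_{\sfd,j}$ is copied exactly once, into the sequence $b^\pm$
with the strictly larger index $\sfd+|\lambda_j^\pm|$, and the sequences
$b^\pm$ have no other nonzero entries. Hence, with $\sfd$ running through
$\Ei$,
\[
 \sum_{0<\sfd\le\sfe}\beta_\sfd\ \le\ \sum_{0\le\sfd<\sfe}\alpha_\sfd
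 \ \le\ \alpha_0+\sum_{0<\sfd<\sfe}\beta_\sfd .
\]
These are finite sums, and cancellation leaves $\beta_\sfe\le\alpha_0$. Now
\eqref{E:bounded} follows from $\|v_0^\pm\|_{\gE^\pm}\le CN$, Lemma
\ref{L:trace}, and Proposition \ref{P:scat}(iii).
\end{proof}

\section{Expansion of the solution}\label{s:exp}

\subsection{Global expansion}

\begin{theorem}\label{T:global}
For every $\eps\in(0,1)=(0,\eps_0/4)$,
\[
 \sum_{\sfe\in\Ei}\eps^\sfe
 \big(\|\sfu_\sfe\|_{\gE^+}+\|\sfU_\sfe\|_{\gE^-}\big)
 \le CN\sum_{\sfe\in\Ei}\eps^\sfe<\infty ,
\]
and the solution $u_\eps$ of \eqref{E:bvp} is given by \eqref{E:global}, with
normal convergence in $H^1(\Omega_\eps)$. The terms $\sfu_0$ and $\sfU_0$
solve the limit problems \eqref{E:limit}, and all other exponents are at least
$\lambda_1^+$.
\end{theorem}

\begin{proof}
The estimate follows from \eqref{E:bounded} and Lemma \ref{L:sum}, and the
last sentence holds by construction. Set
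$v^\pm=\sum_\sfe\eps^\sfe v_\sfe^\pm\in\gE^\pm$ and
\[
 w(x)=\Phi(x/\eps)\,v^+(x)+\varphi(x)\,v^-(x/\eps).
\]
By Lemma \ref{L:std}(ii), the right-hand side of \eqref{E:global} converges
normally in $H^1_0(\Omega_\eps)$ to $w$. It remains to compute $\Delta w$.

Let $a^\pm=T^\pm v^\pm=\sum_\sfe\eps^\sfe a_\sfe^\pm$, and let $\Lambda^\pm$ be
the diagonal operator on $\ell^2$ with entries $\eps^{|\lambda_j^\pm|}$. From
\eqref{E:rec} we read, entry by entry, that
$\sum_{\sfe>0}\eps^\sfe b_\sfe^\pm=\Lambda^\pm a^\pm$. Hence
\begin{equation}\label{E:fix}
 v^\pm=v_0^\pm+Z^\pm\Lambda^\mp T^\mp v^\mp .
\end{equation}
By Lemma \ref{L:harm} and homogeneity,
\begin{equation}\label{E:transfer}
\begin{aligned}
 v^-(x/\eps)&=\sum_j\eps^{-\lambda_j^-}a_j^-\,h_j^-(x)&&\text{for }|x|>\eps,\\
 v^+(x)&=\sum_j\eps^{\lambda_j^+}a_j^+\,h_j^+(x/\eps)&&\text{for }|x|<1,
\end{aligned}
\end{equation}
with convergence in $L^2$ on bounded sets. For $|x|>\eps$ we have
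$\Phi(x/\eps)=1$, and we substitute \eqref{E:fix} for $v^+$ and
\eqref{E:transfer} for $v^-$ in the definition of $w$. For $|x|<1$ we have
$\varphi=1$, and we do the opposite. By \eqref{E:K}, the results are
\begin{align}
 w(x)&=\sfu_0(x)+\sum_j\eps^{-\lambda_j^-}a_j^-\,K_j^-(x)
 &&\text{in }\Omega\cap\sBc(\eps),\label{E:wout}\\
 w(x)&=\sfU_0(x/\eps)+\sum_j\eps^{\lambda_j^+}a_j^+\,K_j^+(x/\eps)
 &&\text{in }\eps\rP\cap\sB(1).\label{E:win}
\end{align}
The $K_j^\pm$ are harmonic. So $\Delta w=f$ in the first set, where
$F(\cdot/\eps)=0$, and $\Delta w=\eps^{-2}F(\cdot/\eps)$ in the second, where
$f=0$. These two open sets cover $\Omega_\eps$, since $\eps<1$. Thus $w$
solves \eqref{E:bvp}, and $w=u_\eps$.
\end{proof}

\subsection{Inner and outer expansions}
Formulas \eqref{E:wout} and \eqref{E:win} already contain these expansions.
By Lemma \ref{L:harm}, $a^+_{\sfe,j}$ is the coefficient of $h_j^+$ in
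$\sfu_\sfe$ and $a^-_{\sfe,j}$ is that of $h_j^-$ in $\sfU_\sfe$. They play
the role of $\mathbf c_j(\sfu_\sfe)$ and $\mathbf B_j(\sfU_\sfe)$ in
\cite{CDDM}; the normalization of $h_j^\pm$ cancels in the products
$a^\pm_{\sfe,j}K_j^\pm$. Like $S^\pm$, they do not depend on the cutoffs.

\begin{theorem}\label{T:inout}
For every $\eps\in(0,1)$,
\begin{align*}
 u_\eps(x)&=\sfU_0(x/\eps)+\sum_{j\ge1}\sum_{\sfe\in\Ei}
 \eps^{\sfe+\lambda_j^+}a^+_{\sfe,j}\,K_j^+(x/\eps)
 &&\text{in }\Omega_\eps\cap\sB(1),\\
 u_\eps(x)&=\sfu_0(x)+\sum_{j\ge1}\sum_{\sfe\in\Ei}
 \eps^{\sfe-\lambda_j^-}a^-_{\sfe,j}\,K_j^-(x)
 &&\text{in }\Omega_\eps\cap\sBc(\eps).
\end{align*}
For every $\rho\in(0,1)$, the double series converge normally in
$H^1(\Omega_\eps\cap\sB(\rho))$ and $H^1(\Omega_\eps\cap\sBc(\eps/\rho))$,
respectively. If $\eps\le\eps_1<1$, the sums of the norms of their terms are
at most $C'N$, with $C'$ independent of $\eps$, $f$, and $F$.
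\end{theorem}

\begin{proof}
In \eqref{E:K}, the terms $g_j$ and $(T^\pm)^*\delta_j$ have norms bounded
independently of $j$. So \eqref{E:hnorm} gives, for all $R>0$,
\[
 \|K_j^+\|_{\rw,\rP\cap\sB(R)}\le C(1+R^{\nu_j}),\qquad
 \|K_j^-\|_{\rw,\Omega\cap\sBc(R)}\le C(1+R^{-\nu_j}).
\]
Take $R=\rho/\eps$ in the first bound. Passing to the $H^1$ norm in $x=\eps X$
costs a factor $2\eps^\kappa$, because $\eps(1+|X|)\le2$. Take $R=\eps/\rho$
in the second bound, and recall that $\Omega$ is bounded. As
$\lambda_j^++\kappa=\nu_j\le-\lambda_j^-$, we obtain
\[
 \eps^{\lambda_j^+}\|K_j^+(\cdot/\eps)\|_{H^1(\Omega_\eps\cap\sB(\rho))}
 +\eps^{-\lambda_j^-}\|K_j^-\|_{H^1(\Omega_\eps\cap\sBc(\eps/\rho))}
 \le C(\eps^{\nu_j}+\rho^{\nu_j}).
\]
By \eqref{E:bounded}, both sums of norms are thus at most
$CN\sum_\sfe\eps_1^\sfe\sum_j(\eps_1^{\nu_j}+\rho^{\nu_j})$, which is finite by
Lemma \ref{L:sum}. Now insert $a_j^\pm=\sum_\sfe\eps^\sfe a^\pm_{\sfe,j}$ into
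\eqref{E:wout} and \eqref{E:win}.
\end{proof}

\subsection{Conclusion: Comparison with the operator matrix}
The proof of the expansions is complete. In \cite{CDDM}, their coefficients
are defined through the inverse of the operator
$\cM[\eps]:\gE^+\times\gE^-\to\gF^+\times\gF^-$ given by
\[
 \cM[\eps](v^+,v^-)=
 \Big(\Delta v^++[\Delta,\varphi]\big(v^-(\cdot/\eps)\big),\
 \Delta v^-+[\Delta,\Phi]\big(v^+(\eps\,\cdot)\big)\Big).
\]
We have not needed this operator, but the expansion of its inverse
\cite[Theorem 5.2]{CDDM} follows as well. Let
$\gN_\sfe(f,F)=(\sfu_\sfe,\sfU_\sfe)$.

\begin{corollary}
For every $\eps\in(0,1)$, the operator $\cM[\eps]$ is invertible, and
$\cM[\eps]^{-1}=\sum_{\sfe\in\Ei}\eps^\sfe\,\gN_\sfe$ with normal convergence
in operator norm.
\end{corollary}

\begin{proof}
The linear maps $\gN_\sfe$ are uniformly bounded by \eqref{E:bounded}, so the
series converges normally. Formulas \eqref{E:transfer} hold for arbitrary
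$v^\pm\in\gE^\pm$, with $a^\pm=T^\pm v^\pm$. Together with Proposition
\ref{P:scat}(iii), they show that the components of $\cM[\eps](v^+,v^-)$ are
$\Delta(v^\pm-Z^\pm\Lambda^\mp a^\mp)$. Hence $\cM[\eps](v^+,v^-)=(f,F)$ is
equivalent to \eqref{E:fix}, which the series solves. For zero data,
\eqref{E:fix} gives $a^\pm=S^\pm\Lambda^\mp a^\mp$. Since
$\|S^\pm\Lambda^\mp\|<1$, this forces $a^\pm=0$ and then $v^\pm=0$.
\end{proof}

A normally convergent series with exponents in $\Ei$ is determined by its sum
for small $\eps$: divide the difference of two such series by its lowest power
and let $\eps\to0$. The coefficients of Definition \ref{D:rec} are therefore
exactly those of \cite{CDDM}.

\end{document}
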